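\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Prop}[Le]{Proposition}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem*{ThC}{Theorem C}
\newtheorem*{LeA}{Lemma A.1}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar{\partial}}
\newcommand{\lra}{\longrightarrow}
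\newcommand{\HD}{\mathbb{H}^r(X,\Z(q)_D)}
\newcommand{\Map}{\operatorname{Map}_\ast}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\classes}[1]{\left\{\parbox{2.5cm}{\centering\footnotesize #1}\right\}}

\begin{document}

\title{Deligne cohomology and holomorphic principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove in this paper that every Deligne cohomology class of degree at least two on a projective manifold is a characteristic class of an ordinary holomorphic principal bundle. The structure group is a complex Banach Lie group which depends only on the degree and the weight of the class. We first fix notation and describe what was known.

The Deligne cohomology $\HD$ of a complex manifold $X$ is the hypercohomology of the complex
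\[ \Z(q)\lra\cO_X\lra\Omega^1_X\lra\cdots\lra\Omega^{q-1}_X \]
(see \cite{EV}). We identify $\Z(q)$ with $\Z$. For projective $X$ there is a short exact sequence
\begin{equation}\label{ses}
0\lra J^{r,q}(X)\lra \HD\lra F^qH^r(X;\Z)\lra 0 .
\end{equation}
Here $F^qH^r(X;\Z)$ is the preimage of the Hodge filtration, and $J^{r,q}(X)$ is the quotient of $H^{r-1}(X;\C)$ by $F^q$ and by the integral classes. For $(r,q)=(2p,p)$ these are the group of integral Hodge classes and the intermediate Jacobian. For $(r,q)=(2,1)$ the sequence reflects three properties of the Lie group $\C^\ast$.
\begin{itemize}
\item Smooth principal $\C^\ast$-bundles are classified by $H^2(X;\Z)$.
\item Such a bundle admits a holomorphic structure exactly when its class lies in $F^1$.
\item Every Deligne class comes from a holomorphic $\C^\ast$-bundle.
\end{itemize}

Chern classes of vector bundles cannot play this role in higher degrees, since they are algebraic and integral Hodge classes need not be \cite{AH}. Gajer \cite[Theorem~D]{Ga} described $\HD$ by bundles with higher connections, whose structure group is the iterated bar construction $B^{r-2}\C^\ast$. That group is a differentiable space and not a complex manifold. His operator $\db$ does not act on the simplicial coordinates, so holomorphic maps in his sense can be patched by partitions of unity. The descriptions by gerbes \cite{Br}, higher bundle gerbes \cite{CMW} and principal $\infty$-bundles \cite{FSS} replace the structure group by a higher categorical object. Clausen \cite{Cl} has proposed an approach through the $K$-theory of nuclear modules. We know of no earlier result which gives the three properties above for a Lie group in a degree $r>2$.

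\begin{ThA}
For every $r\geq2$ and $q\geq0$ there is a complex Banach Lie group $G_{r,q}$ with a characteristic class
\[ c_D(P)\in\HD, \]
defined for holomorphic principal $G_{r,q}$-bundles $P$ over complex manifolds $X$ and compatible with pull-backs, such that for projective $X$ every element of $\HD$ is of the form $c_D(P)$. The group $G_{r,q}$ is a $K(\Z,r-1)$ if $r\geq 2q$, and a $K(\C/\Z,r-2)$ if $r<2q$.
\end{ThA}

If $r<2q$, the right-hand group in \eqref{ses} is torsion. Suppose that $r\geq 2q$. Then $G_{r,q}$ has the homotopy type of $B^{r-2}\C^\ast$, so smooth $G_{r,q}$-bundles are classified by a class $c(P)\in H^r(X;\Z)$. For $(r,q)=(2p,p)$ the class $c_D$ is the Cheeger--Simons class of an invariant polynomial of degree $p$, computed with any connection of type $(1,0)$. For $r>2q$ the connection is supplemented by a Higgs field (see Section~5). Call two holomorphic bundles \emph{equivalent} if, under some smooth isomorphism, the relative Chern--Simons form of such connections is the sum of a form in $F^q$ and an exact form. For $\C^\ast$-bundles this relation is holomorphic isomorphism.

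\begin{ThB}
Let $r\geq2$ and $r\geq2q$, and let $X$ be a projective manifold. A smooth principal $G_{r,q}$-bundle $P$ over $X$ admits a holomorphic structure if and only if $c(P)\in F^qH^r(X;\Z)$. The classes $c_D$ and $c$ give a commutative diagram
\[\begin{CD}
\classes{equivalence classes of topologically trivial holomorphic $G_{r,q}$-bundles}
@>>> \classes{equivalence classes of holomorphic $G_{r,q}$-bundles}
@>>> \classes{isomorphism classes of smooth $G_{r,q}$-bundles that can be made holomorphic}\\
@VVV @VVV @VVV\\
J^{r,q}(X) @>>> \HD @>>> F^qH^r(X;\Z)
\end{CD}\]
in which the vertical arrows are bijections.
\end{ThB}

Thus the Lefschetz theorem on $(1,1)$-classes, read as a statement about principal bundles, holds integrally for $(p,p)$-classes. Every point of an intermediate Jacobian is also the invariant of a holomorphic bundle.

One would like to replace equivalence by isomorphism in Theorem~B. Proposition~\ref{nogo} shows that for $r\geq3$ this is impossible, whatever Banach Lie group of type $K(\Z,r-1)$ is used. Our groups are nonabelian and nonseparable, and the bundles produce no algebraic cycles. We do not know whether Theorems A and B extend to compact K\"ahler manifolds.

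The same groups describe smooth Deligne cohomology without the higher connections of \cite[Theorem~A]{Ga}. The equivalence relation is the one used by Simons and Sullivan for vector bundles \cite{SS}.

\begin{ThC}
Let $r\geq2$ and $q=\lfloor r/2\rfloor$. For every smooth manifold $M$, the group $\mathbb H^r(M,\Z(r)^\infty_D)$ is in natural bijection with the set of smooth principal $G_{r,q}$-bundles with a connection (and a Higgs field, if $r$ is odd), modulo isomorphisms of bundles for which the relative Chern--Simons form is exact.
\end{ThC}

The proofs combine two kinds of bundles. Those of Section~1 realize all integral classes, whether Hodge or not. Those of Section~4 have Chern--Weil forms and realize all complex $(p,p)$-classes. Section~2 contains the operations on Banach algebras that we need, and Section~3 shows how to deform a bundle of one kind into a bundle of the other. In Section~5 we define $G_{r,q}$ by a homotopy fiber product, and in Section~6 we prove the theorems. Appendix~A proves Serre's global generation theorem for Banach bundles.

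\medskip\noindent{\bf Conventions.}
Manifolds which serve as bases are connected, and $I=[0,1]$. Algebras are complex Banach algebras, possibly without unit. Homomorphisms and traces are bounded, homomorphisms need not preserve units, and direct sums are $\ell^1$-sums. We write $A^+$ for the unitization of $A$, and $GL(A)$ for the group of invertible elements in $1+A$. The algebra of infinite matrices over $A$ with absolutely summable entries is $\cL(A)$, and $\bG(A)=GL(\cL(A))$. Thus $K_\ast(\cL(A))=K_\ast(A)$ and $\pi_i\bG(A)=K_{i+1}(A)$.

We use the standard properties of topological $K$-theory \cite{Bl}. In particular, $K$-groups and the homotopy groups of $GL$ commute with inductive limits along contractive homomorphisms. The smooth and the topological classifications of principal bundles with Banach structure group agree \cite{MW}.

Let $S$ be a compact metrizable space. A \emph{family} on $X\times S$ is a vector bundle, or a bundle of modules, whose transition functions are continuous, and holomorphic in $x\in X$. A family is locally constant in $x$. Indeed, the identity over $x_0\times S$ extends holomorphically in $x$ locally on $S$. These extensions can be patched by a partition of unity on $S$, and the result is invertible near $x_0$. Hence a family of $A$-modules is a holomorphic bundle of $C(S,A)$-modules over $X$. The same holds with $C^k$ dependence on a compact manifold $S$.

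\section{Holomorphic bundles with arbitrary characteristic class}

In this section we construct structure groups for which Hodge theory imposes no condition at all.

\begin{Prop}\label{oka}
Let $\pi$ be a direct sum of countable abelian groups and let $n\geq1$. There is a complex Banach Lie group $\Gamma=\Gamma(\pi,n)$ with $B\Gamma\simeq K(\pi,n)$ such that, for $0\leq i<n$, every principal $\Omega^i\Gamma$-bundle over a projective manifold admits a holomorphic structure.
\end{Prop}

\subsection{The groups}
For $m\geq2$ let $\cN_m$ be the algebra of paths $a:I\to M_m(\C)$ such that $a(0)=0$ and the first row and column of $a(1)$ vanish. Its norm is the supremum of the trace norms $\|a(t)\|_1$. The group $\Gamma_m=GL(\cN_m)$ consists of the paths in $GL_m$ from $1$ to $GL_{m-1}$. It is the stabilizer for the transitive action of the contractible path group on $GL_m/GL_{m-1}$, so $B\Gamma_m\simeq S^{2m-1}$. Consequently, if $Z$ is a finite pointed complex with $\dim Z<2m-1$, then
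\[ B\Map(Z,\Gamma_m)\simeq \Map(Z,S^{2m-1}). \]

\begin{Le}\label{susp}
There is an isometric homomorphism $\sigma:\cN_m\to\Map(S^2,\cN_{m+1})$ which induces the double suspension $S^{2m-1}\to\Omega^2S^{2m+1}$ on classifying spaces.
\end{Le}

\begin{proof}
For $w\in\C$ with $|w|\leq1$, let $R(w)\in U(m+1)$ fix $e_2,\dots,e_m$ and act on the span of $e_1,e_{m+1}$ by
\[ \begin{pmatrix}\sqrt{1-|w|^2}&-\bar w\\ w&\sqrt{1-|w|^2}\end{pmatrix}. \]
Put $R(w)=R(w/|w|)$ for $|w|\geq1$. Choose a continuous $\phi:\C\to I$ with compact support and equal to $1$ on the unit disc, and set
\begin{equation}\label{sigma}
\sigma(a)(w)(t)=R(w)^{-1}\bigl(a(\phi(w)t)\oplus0\bigr)R(w).
\end{equation}
The matrix $a(\phi(w))\oplus0$ and its adjoint annihilate $R(w)e_1$. So $\sigma(a)$ is a pointed map from $S^2=\C\cup\infty$ to $\cN_{m+1}$.

The unitary paths form a deformation retract of $\Gamma_m$, on which $g\mapsto ge_1$ is an equivalence with $\Omega S^{2m-1}$. In these terms $\sigma$ is induced by the map $S^{2m-1}\wedge S^2\to S^{2m+1}$ which sends $(y,w)$ to $R(w)^{-1}(\sqrt{1-|w|^2}\,y,w)$ if $|w|\leq1$, and to $e_1$ otherwise. The point $e_2$ is a regular value with the single preimage $(e_2,0)$. Hence the map has degree one for a suitable orientation of $S^2$.
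\end{proof}

Let $\pi$ be countable. Write the spectrum $\Sigma^nH\pi$ as an increasing union of finite spectra $\mathbf E_k$ with cells of dimension at least $n$. Let $D$ denote Spanier--Whitehead duality. For a rapidly increasing sequence $m_k$, there are finite complexes $Z_k$ of dimension at most $2m_k-1-n$ with $\Sigma^\infty Z_k\simeq\Sigma^{2m_k-1}D\mathbf E_k$, and maps
\[ Z_{k+1}\lra\Sigma^{2(m_{k+1}-m_k)}Z_k \]
dual to the inclusions $\mathbf E_k\subset\mathbf E_{k+1}$. Iterating $\sigma$ and then composing with these maps, we get an inductive system of algebras with contractive homomorphisms. Put
\[ \cN=\varinjlim\Map(Z_k,\cN_{m_k}),\qquad \Gamma(\pi,n)=GL(\cN). \]
By Lemma~\ref{susp} and the Freudenthal theorem, for every finite pointed complex $S$ we have
\[ [S,B\Gamma(\pi,n)]=\varinjlim\,[S\wedge Z_k,S^{2m_k-1}]
=\varinjlim\,[\Sigma^\infty S,\mathbf E_k]=\widetilde H^n(S;\pi). \]
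So $B\Gamma(\pi,n)\simeq K(\pi,n)$. For a direct sum of countable groups we take the direct sum of the algebras $\cN$.

\subsection{A holomorphic form of Spanier--Whitehead duality}
Let $\PP^N=\PP(V)$. For $z\in\PP^N$ let $\ell_z\subset V$ be the corresponding line, and let $\mathrm{pr}_z:V\to Q_z=V/\ell_z$ be the projection.

\begin{Le}\label{dual}
Let $X\subset\PP^N$ be a projective manifold and $m=(N+1)^2+1$. There are a finite pointed complex $Z$ with $\dim Z<2m-1$ and a holomorphic principal $\Map(Z,\Gamma_m)$-bundle over $X$ whose classifying map, viewed stably, fits into a cofiber sequence
\[ S^0\lra X_+\lra\Sigma^{2m-1}DZ. \]
\end{Le}

\begin{proof}
Let $\mathcal Z$ be the manifold of triples $(z,v,h)$ with $z\in\PP^N$, $v\in\operatorname{End}(Q_z)$ and $h\in\Hom(V,\ell_z)$. It has complex dimension $m-1$, and it contains $X$ in its zero section. Over $X\times\mathcal Z$ consider the spaces
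\[ \bigl\{(y,f)\in\Hom(\ell_x,Q_z)\oplus\Hom(V,Q_z)\ :\ a\,f|_{\ell_x}=b\,y\bigr\}\oplus\Hom(V,\ell_z), \]
where $(a,b)$ moves linearly from $(0,1)$ to $(1,1)$ and then to $(1,v)$. One of $a,b$ is always the identity. So we get a path $E^t$, $t\in I$, of bundles of rank $m-1$ which are holomorphic in $x$. The bundle $E^0=\Hom(V,Q_z\oplus\ell_z)$ has a smooth trivialization independent of $x$. The bundle $E^1$ has the section
\[ s=(\mathrm{pr}_z|_{\ell_x},\ v\circ\mathrm{pr}_z,\ h). \]
For fixed $x$, the only zero of $s$ is $(z,v,h)=(x,0,0)$, and it is nondegenerate.

Let $U$ be a tubular neighborhood of $X$ in $\mathcal Z$, and let $u$ be the coordinate on $\R$. Choose smooth functions $\beta,\kappa:U\times\R\to I$ with compact support, such that $\beta=1$ near $X\times0$ and $\kappa=1$ on the support of $\beta$. Consider the section
\[ \tilde s=(1-2\beta+i\beta u,\ \beta s) \]
of $\cO\oplus E^\kappa$ over $X\times U\times\R$. If $\tilde s$ is a nonpositive real multiple of $(1,0)$ at some point, then $\beta\geq1/2$ there, so $s=0$ and $u=0$. The point then lies on the diagonal copy $\Delta$ of $X$, near which $\tilde s=(-1+iu,s)$. Hence $\tilde s$ has no zeros, and $\tilde s/|\tilde s|$ takes the value $(-1,0)$ exactly on $\Delta$, transversally.

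Let $\cF'$ be the quotient of $\cO\oplus E^\kappa$ by $\tilde s$. Define a family $\cF$ on $X\times U\times\R\times I$ as follows. For $t\leq1/2$ it is $\cO\oplus E^{2t\kappa}$. For $t\geq1/2$ it is the push-out of the extension
\[ 0\lra\cO\overset{\tilde s}{\lra}\cO\oplus E^\kappa\lra\cF'\lra0 \]
along multiplication by $2-2t$ on $\cO$. Thus $\cF$ is trivialized at $t=0$ and equals $\cO\oplus\cF'$ at $t=1$. Outside the support of $\kappa$ all these data are trivialized. They therefore extend over the one-point compactification $Z^+$ of $U\times\R$.

The resulting $\Gamma_m$-bundle is classified by the map $X_+\wedge Z^+\to S^{2m-1}$ obtained by writing $\tilde s/|\tilde s|$ in a topological trivialization of $E^\kappa$. This map pulls the fundamental class back to the Poincar\'e dual of $\pm\Delta$. Slant product with that class is the Poincar\'e isomorphism
\[ H_i(X)=H_i(U\times\R)\lra \widetilde H^{2m-1-i}(Z^+). \]
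So, as in \cite{At}, the stable map $X_+\to\Sigma^{2m-1}DZ^+$ is an equivalence. The Thom space $Z^+$ is homotopy equivalent to a finite complex with a single top cell, of dimension $2m-1$. Let $Z$ be the complement of that cell. Dualizing $Z\to Z^+\to S^{2m-1}$ gives the required cofiber sequence.

Finally, pull $\cF$ back to $X\times Z\times I$. Let $P_x$ be the set of frames of $\cF$ over $x\times Z\times I$ which agree with the given frame over $Z\times0\cup\ast\times I$, and which over $Z\times1$ consist of $1\in\cO$ followed by a frame of $\cF'$. This set is nonempty because every map $Z\to S^{2m-1}$ is null-homotopic. The group $\Map(Z,\Gamma_m)$ acts on it simply transitively. Locally on $Z\times I$, an element of $P_{x_0}$ extends holomorphically in $x$ subject to the same conditions, by Tietze's theorem for maps into a Banach space of holomorphic functions. The conditions are affine, so these extensions can be patched by a partition of unity. Thus $P=\bigcup P_x$ is a holomorphic principal bundle.
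\end{proof}

\noindent{\bf Proof of Proposition~\ref{oka}.}
A class on $X$ involves only finitely many summands of $\pi$, so we may assume that $\pi$ is countable. A class $c\in H^n(X;\pi)$ comes from a stable map $X_+\to\mathbf E_k$. Since $\pi_0\mathbf E_k=0$, this map factors through the spectrum $\Sigma^{2m-1}DZ$ of Lemma~\ref{dual}. By the Freudenthal theorem, for large $l$ the dual of $\Sigma^{2m-1}DZ\to\mathbf E_l$ is represented by a map $Z_l\to\Sigma^{2(m_l-m)}Z$. Together with $\sigma$ it gives holomorphic homomorphisms
\[ \Map(Z,\Gamma_m)\lra\Map(Z_l,\Gamma_{m_l})\lra\Gamma. \]
They carry the bundle of Lemma~\ref{dual} to a holomorphic $\Gamma$-bundle with class $c$. For $\Omega^i\Gamma$, replace $Z_k$ by $\Sigma^iZ_k$ and $\mathbf E_k$ by $\Sigma^{-i}\mathbf E_k$. \qed

\subsection{A linear representation}
The next lemma rests on the Clifford module construction of \cite{ABS}.

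\begin{Le}\label{rep}
Let $\Gamma=\Gamma(\Z,2p)$. There are an algebra $\tN$, a holomorphic homomorphism $\rho:\Gamma\to GL(\tN)$, and a homomorphism $\lambda:K_0(\tN)\to\C$ which takes the value $1$ on the image of the generator of $\pi_{2p-1}(\Gamma)$.
\end{Le}

\begin{proof}
For $y\in\C^m$ let $\cl(y)$ be the sum of exterior multiplication by $y$ on $\Lambda\C^m$ and its adjoint. Let $\tN_m$ be the algebra of paths $a$ of even operators on $\Lambda\C^m$ such that $a(0)=0$ and $a(1)$ commutes with $\cl(e_1)$. We give it the supremum of the operator norms. Then $g\mapsto\Lambda g$ maps $\Gamma_m$ to $GL(\tN_m)$.

In \eqref{sigma} replace $R(w)$ by $\Lambda R(w)$ and $a\oplus0$ by $a\otimes1$. Since $a\otimes1$ commutes with $\cl(we_{m+1})$ for even $a$, this defines isometric homomorphisms $\tN_m\to\Map(S^2,\tN_{m+1})$ compatible with $\Lambda$. Put $\tN=\varinjlim\Map(Z_k,\tN_{m_k})$. We have $\|\Lambda(1+a)\|\leq\exp\|a\|_1$. By Cauchy's estimates, the polynomial maps $a\mapsto\Lambda(1+a)$ extend to a holomorphic map on $\cN$. This gives $\rho$.

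By the exact sequence of evaluation at $t=1$, the group $\pi_{2m-2}\bG(\tN_m)=K_1(\tN_m)$ is $\Z^2/\Z(1,1)$. The two factors correspond to $\Lambda^{\rm ev}$ and $\Lambda^{\rm odd}$. Take a bundle $\xi$ of rank $m$ on $S^{2m}$ with $c_m(\xi)\neq0$. Its clutching function is an element of $\pi_{2m-2}(\Omega GL_m)$, and $\Omega GL_m\subset\Gamma_m$. The image of this element in $K_1(\tN_m)\cong\widetilde K(S^{2m})$ is $[\Lambda^{\rm ev}\xi]-[\Lambda^{\rm odd}\xi]$, which has Chern character $\pm c_m(\xi)\neq0$.

Now $\Gamma_m\simeq\Omega S^{2m-1}$ is rationally a $K(\Q,2m-2)$, and the rational Hurewicz map of a topological group is injective. So there is a map $\bG(\tN_m)\to K(\Q,2m-2)$ whose restriction to $\Gamma_m$ is a rational equivalence. It follows that $\Map(Z_k,\Gamma_{m_k})\to\Map(Z_k,\bG(\tN_{m_k}))$ is injective on $\pi_{2p-1}\otimes\Q$. In the limit, the generator of $\pi_{2p-1}(\Gamma)$ has infinite order in $K_0(\tN)$. Since $\C$ is divisible, $\lambda$ exists.
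\end{proof}

\section{Killing $K$-theory classes}

In this section we enlarge an algebra with a trace until the trace is an isomorphism on $K$-theory. We use a variant of the cone of a ring \cite{Wa}.

Let $\cM(A)$ be the algebra of infinite matrices over $A$ whose rows and columns have uniformly bounded $\ell^1$-norms. It contains $\cL(A)$ as an ideal. The endomorphism $\psi(y)=y\oplus y\oplus\cdots$ of $\cM(A)$ satisfies
\begin{equation}\label{swindle}
F\oplus\psi_\ast F\cong\psi_\ast F,
\end{equation}
naturally in the projective module $F$, because $\mathrm{id}\oplus\psi$ and $\psi$ differ by a renumbering of the indices. For the same reason $K_\ast(\cM(A))=0$.

\begin{Le}\label{cone}
Let $D$ be a closed subalgebra of $B$. There are an algebra $B_D$ and a contractive homomorphism $B\to B_D$ with the following properties.
\begin{enumerate}
\item There is an exact sequence $K_\ast(D)\to K_\ast(B)\to K_\ast(B_D)\to K_{\ast-1}(D)\to K_{\ast-1}(B)$.
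\item The homomorphism $D\to B_D$ factors through $\cM(D)$.
\item Every trace on $B$ which vanishes on $D$ extends to $B_D$.
\end{enumerate}
\end{Le}

\begin{proof}
The semidirect product $S=\cL(B)\rtimes\cM(D)$ has the $K$-theory of $B$. The homomorphism $d\mapsto(-d,d)$ identifies $\cL(D)$ with a closed ideal of $S$. Let $B_D$ be the quotient, and map $B$ to the upper left corner. The homomorphisms $d\mapsto(-d,d)$ and $d\mapsto(d,0)$ are orthogonal, and their sum factors through $\cM(D)$. So they induce opposite maps on $K$-theory, which gives (1). Property (2) is clear. For (3), the function $(l,y)\mapsto\sum_i\tau(l_{ii})$ is a trace on $S$ by absolute convergence, and it vanishes on the ideal.
\end{proof}

As an example, take $B=\{(a,b)\in A^+\times A^+: a-b\in A\}$, let $D$ be the diagonal, and put $A^\sharp=B_D$. This algebra is unital, $[1]=0$ in $K_0(A^\sharp)$, and $a\mapsto(a,0)$ induces an isomorphism $K_\ast(A)\cong K_\ast(A^\sharp)$. A trace $\tau$ on $A$ extends to $A^\sharp$ by means of $\tau(a-b)$. Every class in $K_0(A)$ has the form $[e]-[\bar e]$, where $\bar e$ is the scalar part of an idempotent $e\in M_n(A^+)$. Over $A^\sharp$ it is the class of the single idempotent $(e,\bar e)$.

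\begin{Le}\label{kill}
Let $\lambda:K_0(A)\to\C$ be a surjective homomorphism. There is a homomorphism from $A$ to a unital algebra $A'$ such that $K_1(A')=0$, $[1]=0$, and $\lambda$ factors through an isomorphism $K_0(A')\cong\C$. If $\lambda$ is induced by a trace $\tau$, then $A'$ can be chosen so that $\tau$ extends to it.
\end{Le}

\begin{proof}
Let $x_i$ be a set of elements, each lying in $\ker\lambda$ or in $K_1(A)$. We first show how to kill them. The algebra $C(I,A^\sharp)$ has the $K$-theory of $A$. If $\tau$ is given, we equip it with the trace $\int_0^1\tau$.

If $x_i\in\ker\lambda$, represent it by an idempotent. This gives a homomorphism from $D_i=\C$ to matrices over $C(I,A^\sharp)$, on which the trace vanishes.

If $x_i\in K_1(A)$, represent it by an invertible matrix $g$ over $A^\sharp$, and choose $R\geq\max(1,\|g\|,\|g^{-1}\|)$. Let $D_i$ be the algebra of Laurent series $\sum a_kw^k$ with $\sum|a_k|R^{|k|}<\infty$ and $\sum a_k=0$. The $K$-theory of a commutative Banach algebra is that of its spectrum \cite{Ta}, so $K_0(D_i)=0$ and $K_1(D_i)=\Z$. Substitute for $w$ the path $t\mapsto e^{2\pi\sqrt{-1}\,t}g$. The generator goes to $x_i$. The trace of $w^k$ vanishes for $k\neq0$ by integration, and for $k=0$ because $[1]=0$.

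Place these homomorphisms in disjoint diagonal blocks of $B=\cL(C(I,A^\sharp))$, formed with a sufficiently large index set. After multiplying the norms of the $D_i$ by large constants we get a homomorphism from $D=\bigoplus D_i$ to $B$. It becomes a closed embedding when we replace $B$ by $B\oplus\cM(D)$, with zero trace on the new summand. The group $K_\ast(D)$ is free, with a basis mapping to the $x_i$, and the trace extends to $B_D$.

Do this first for a generating set of $\ker\lambda\oplus K_1(A)$, and call the result $A_1$. The image of $K_\ast(A)$ in $K_\ast(A_1)$ is $\C$. The cokernel embeds in $K_\ast(D)$, so it is free. Extend $\lambda$ to $K_0(A_1)$, by the trace if there is one and by divisibility otherwise. Then $\ker\lambda\oplus K_1(A_1)$ is isomorphic to that cokernel. Repeating the construction for a basis of this free group gives an algebra $A_2$ with $K_0=\C$ and $K_1=0$. Put $A'=A_2^\sharp$.
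\end{proof}

For an algebra $A$, a homomorphism $\lambda:K_0(A)\to\C$ and a finite complex $S$, the rational K\"unneth formula gives a natural Chern character
\[ \ch:K_0(C(S,A))\lra H^{\rm ev}(S;\C). \]
It is $\ch\otimes\lambda$ on $K^0(S)\otimes K_0(A)$ and zero on $K^1(S)\otimes K_1(A)$. For an algebra $A'$ as in Lemma~\ref{kill} it is an isomorphism, since it is one on spheres.

\section{Concordance of holomorphic bundles}

In this section we show that a topological isomorphism between holomorphic bundles can be replaced by a deformation, once the coefficient algebra is enlarged. Throughout, $X$ is projective.

An \emph{$A$-bundle} is a locally trivial holomorphic bundle of right modules of the form $eA^n$, where $e\in M_n(A)$ is an idempotent. Two $A$-bundles are \emph{concordant} if they are isomorphic to the two ends of a $C(I,A)$-bundle. Concordance of principal bundles is defined in the same way. Let $K^h(X;A)$ be the Grothendieck group of concordance classes. An extension of $A$-bundles is concordant to the direct sum, as one sees by scaling the off-diagonal transition functions. So a bounded complex which is exact in each fiber has class zero in $K^h(X;A)$.

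\begin{Le}\label{compl}
If $A$ is unital, then for every $A$-bundle $F$ there is an $A$-bundle $F'$ such that $F\oplus F'$ is concordant to a trivial bundle $A^n$.
\end{Le}

\begin{proof}
By Lemma~A.1 and compactness, $F$ is a quotient of some $A^l\otimes\cO(-k)$. In turn $\cO(-k)$ is a subbundle of a trivial vector bundle. Both extensions split up to concordance.
\end{proof}

The next proof uses Beilinson's resolution of the diagonal \cite{Be}. The statement is modeled on the comparison of Bott-inverted semi-topological $K$-theory with topological $K$-theory \cite{FW}.

\begin{Prop}\label{conc}
For every unital algebra $A$ there is a homomorphism from $A$ to a unital algebra $A^\infty$ which is an isomorphism on $K$-theory and has the following property. Let $T$ be a compact manifold. If two holomorphic principal $C(T,GL_n(A))$-bundles over a projective manifold $X$ have the same class in $K_0(C(X\times T,A))$, then the induced $C(T,\bG(A^\infty))$-bundles are concordant.
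\end{Prop}

\begin{proof}
The bundles $\Lambda^iQ^\ast$, $0\leq i\leq N$, form a basis of $K^0(\PP^N)$. Represent them by mutually orthogonal projections $p_i\in M_l(C(\PP^N))$, with $p_0$ the upper left matrix unit. Put $A_0=A$, and define inductively $A_N=B_D$, where
\[ B=M_l(C(\PP^N,A_{N-1})),\qquad D=\bigoplus_{i=1}^N A_{N-1}\otimes p_i. \]
By the K\"unneth formula and Lemma~\ref{cone}, $a\mapsto a\otimes p_0$ induces an isomorphism $K_\ast(A_{N-1})\cong K_\ast(A_N)$. Put $A^\infty=(\varinjlim A_N)^\sharp$.

Embed $X$ in $\PP^N$, and let $E,E'$ be the $C(T,A_{N-1})$-bundles associated with the given bundles. After adding a trivial bundle we may assume that there is a continuous isomorphism $\alpha:E\to E'$. On $X\times\PP^N$ let $\cK$ be the Koszul complex of the section $\mathrm{pr}_z|_{\ell_x}$ of $\cO(1)\boxtimes Q$. Its terms are $\cO(-i)\boxtimes\Lambda^iQ^\ast$, and it is exact wherever $x\neq z$.

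Take $k$ large and let $L=\cO(k)\boxtimes\cO(-k)$, which is trivial along the diagonal. By Lemma~A.1 and a partition of unity, there is a finite sum
\[ \tilde\alpha=\sum_\nu s_\nu(x)\,f_\nu(z):\ E\lra E'\otimes L \]
whose restriction to the diagonal is so close to $\alpha$ that it is invertible. Here the $s_\nu$ are holomorphic sections of $\Hom(E,E')(k)$ on $X$, and the $f_\nu$ are continuous sections of $\cO(-k)$ on $\PP^N$.

The cone of $1\otimes\tilde\alpha:\cK\otimes E\to\cK\otimes E'\otimes L$ is contractible at every point $(x,z)$. For $x\neq z$ this is because $\cK$ is contractible, and for $x=z$ because $\tilde\alpha$ is invertible. So the cone is a fiberwise exact complex of $C(T\times\PP^N,A_{N-1})$-bundles on $X$. The same argument applies to the identity of $E'$. Hence
\[ [\cK\otimes E]=[\cK\otimes E'\otimes L]=[\cK\otimes E']\quad\text{in } K^h(X;C(T\times\PP^N,A_{N-1})). \]

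Push this equation forward to $C(T,A_N)$. For $i\geq1$ the term $E(-i)\otimes\Lambda^iQ^\ast$ is induced from $C(T,D)$, hence from $C(T,\cM(D))$, and so it vanishes by \eqref{swindle}. The same holds for $E'$. What remains is $[E]=[E']$. By Lemma~\ref{compl}, $E$ and $E'$ become concordant over $C(T,A^\infty)$ after adding a trivial bundle. Passing to frame bundles proves the proposition.
\end{proof}

\section{Holomorphic bundles with prescribed Chern--Weil class}

In this section we prove the following result.

\begin{Prop}\label{hodge}
There is a unital algebra $\cB$ with a trace $\tau$ such that $\tau:K_0(\cB)\to\C$ is an isomorphism, $\tau(1)=0$, $K_1(\cB)=0$, and the following holds. On every projective manifold $Y$, every class in $\bigoplus_kH^{k,k}(Y)$ is the Chern character of a $\cB$-bundle.
\end{Prop}

On the space $\bigoplus_kA^{k,k}(Y)$ of smooth forms consider the product
\[ a\ast b=ab+\db a\,\del b . \]
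It is a version of the Fedosov product of \cite{CQ} with separation of variables in the sense of \cite{Ka}: if $a$ is a holomorphic function, then $a\ast b=ab$. The Leibniz rule shows that
\[ M_a=\begin{pmatrix}a&\db a\\ \del a&a+\del\db a\end{pmatrix}
\quad\text{satisfies}\quad M_aM_b=M_{a\ast b}. \]
So $\ast$ is associative, and the supremum norm of $M_a$ is an algebra norm. Let $\cW(Y)$ be the completion. Taking the part of degree zero is a homomorphism $\cW(Y)\to C(Y)$. A smooth matrix has a smooth $\ast$-inverse as soon as its part of degree zero is invertible. Hence $K_0(\cW(Y))$ is generated by smooth idempotents.

Let $\zeta$ be a sum of closed forms of types $(k,k)$. Since
\[ a\ast b-b\ast a=\db(a\,\del b)+\del(a\,\db b), \]
the formula $\tau_\zeta(a)=\int_Y\zeta\, a$ defines a trace on $\cW(Y)$.

\begin{Le}\label{index}
If $\hat e$ is a smooth $\ast$-idempotent matrix with part $e$ in degree zero, then
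\[ \tau_\zeta(\tr\hat e)=\sum_k(-1)^k\int_Y\zeta\,\tr e(de)^{2k}. \]
\end{Le}

\begin{proof}
Let $\cU$ be the bigraded unital algebra generated by $e,\del e,\db e,\del\db e$, subject to the relation $e^2=e$ and its derivatives. Let $\cU_\natural$ be its quotient by the span of graded commutators. The odd derivation which sends $\del\db e$ to $-\del e$ and kills the other generators preserves the relations. Its anticommutator with $\db$ is multiplication by the first degree. So $\cU_\natural^{a,\bullet}$ is $\db$-acyclic for $a>0$. By symmetry, $\cU_\natural^{\bullet,b}$ is $\del$-acyclic for $b>0$.

All idempotent lifts of $e$ are conjugate. We may therefore assume that $\hat e$ is the image of an idempotent lift $\sum_k\hat e_k$, $\hat e_k\in\cU^{k,k}$, in the completion of $\cU$ by degree. Consider $2\times2$ matrices with even diagonal and odd off-diagonal entries. Among them, $M_{\hat e}$ is an idempotent which agrees with $\operatorname{diag}(e,e)$ in degree zero, so the two are conjugate. The function $M_{11}-M_{22}$ is a trace on these matrices with values in the completion of $\cU_\natural$. It follows that $\del\db\hat e_k=0$ in $\cU_\natural$.

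Let $k\geq1$. By acyclicity, $\del\hat e_k=-\db c_1$ with $c_1$ of type $(k+1,k-1)$. Then $\del c_1=-\db c_2$, and so on, and similarly in the other direction. Thus $\hat e_k$ is the $(k,k)$-component of a $d$-closed element $c\in\cU_\natural$ of degree $2k$.

The space $\cU_\natural^{0,2k}$ is spanned by $e(\db e)^{2k}$, because $(\db e)^{2k}$ is a graded commutator. So for some constant $\kappa_k$ the closed element $c-\kappa_k\,e(de)^{2k}$ has no component of type $(0,2k)$. By $\db$-acyclicity it is $d$-exact. This proves the formula with universal constants $\kappa_k$ in place of $(-1)^k$.

To find them, let $e$ be the orthogonal projection onto $\cO(-1)$ over $\PP^k$. Locally $e=uv$, where $u$ is a holomorphic column, $v$ is a row and $vu=1$. The curvature is $F=\db v\,\del u$. The row $\hat v=(1+F)^{-1}v$ satisfies $\hat v\ast u=1$. Hence $u\ast\hat v=(1+F)^{-1}e$ is a $\ast$-idempotent, and its trace has top component $(-F)^k$. Since $\int\tr e(de)^{2k}=\int F^k\neq0$, we get $\kappa_k=(-1)^k$.
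\end{proof}

After rescaling the components of $\zeta$, we see that for every $\zeta\in\bigoplus_kH^{k,k}(Y)$ the functional $\xi\mapsto\int_Y\zeta\ch(\xi)$ on $K^0(Y)$ pulls back to a functional on $K_0(\cW(Y))$ which is induced by a trace. We write $\cW(Y,\zeta)$ for $\cW(Y)$ with such a trace.

\begin{Le}\label{lift}
A holomorphic vector bundle $\mathcal E$ on $X\times Y$, viewed as a $C(Y)$-bundle on $X$, is induced from a $\cW(Y)$-bundle.
\end{Le}

\begin{proof}
The space $\bigoplus_kA^{k,k}(Y,\mathcal E_x)$ is a right module under $s\ast b=sb+\db s\,\del b$. Choose open covers $\{X_\alpha\}$ and $\{Y_i\}$, the second one finite, and holomorphic frames $f_{\alpha i}$ of $\mathcal E$ over $X_\alpha\times Y_i$. Choose smooth functions $h_i$ supported in $Y_i$ with $\sum h_i^2=1$. For $x\in X_\alpha$ define module maps
\[ \iota_\alpha(s)=(h_i\ast f_{\alpha i}^{-1}s)_i,\qquad
\pi_\alpha((w_i)_i)=\sum_i f_{\alpha i}(h_i\ast w_i). \]
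The operator $\pi_\alpha\iota_\alpha-1$ raises the degree of forms, so it is nilpotent. The matrix $\iota_\alpha\pi_\beta$ has blocks $h_i\ast(f_{\alpha i}^{-1}f_{\beta l})\ast h_l$, which are holomorphic functions of $x$ with values in matrices over $\cW(Y)$. Hence so are
\[ e_{\alpha\beta}=\iota_\alpha(\pi_\beta\iota_\beta)^{-1}\pi_\beta
=\iota_\alpha\pi_\beta\sum_{k=0}^{\dim Y}(1-\iota_\beta\pi_\beta)^k . \]
They satisfy $e_{\alpha\beta}e_{\beta\gamma}=e_{\alpha\gamma}$. So they glue the images of the idempotents $e_{\alpha\alpha}$ into a $\cW(Y)$-bundle, whose part of degree zero is $\mathcal E$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{hodge}.}
Form the direct sum of the algebras $\cW(Y,\zeta)$ over all closed submanifolds $Y$ of projective spaces and all $\zeta$. Enlarge the norms so that each trace has norm at most one. The sum of the traces is onto on $K_0$, as one sees by taking for $Y$ a point. Let $(\cB,\tau)$ be given by Lemma~\ref{kill}.

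Resolve the sheaf $\cO_\Delta$ on $Y\times Y$ by finitely many vector bundles, and apply Lemma~\ref{lift} to them. The alternating sum is an element of $K^h(Y;\cW(Y,\zeta))$. By the Grothendieck--Riemann--Roch theorem, the Chern character of its image in $K^h(Y;\cB)$ is
\[ \mathrm{pr}_{1\ast}\bigl(\ch(\cO_\Delta)\,\mathrm{pr}_2^\ast\zeta\bigr)=\zeta\,\operatorname{td}(Y)^{-1}. \]
Every class in $\bigoplus_kH^{k,k}(Y)$ has this form. By Lemma~\ref{compl} the image can be written as $[E]-[\cB^n]$, and $\ch(\cB^n)=0$. \qed

\section{The groups $G_{r,q}$ and the class $c_D$}

In this section we assume that $r\geq2$ and $r\geq2q$, and we put
\[ j=r-2q,\qquad p=r-q,\qquad T=(\R/\Z)^j. \]
Thus $r+j=2p$ and $q=p-j$. In the case of Hodge classes $j=0$, and $T$ is a point.

\subsection{The groups}
Take $\Gamma=\Gamma(\Z,2p)$ with $\rho$ and $\lambda$ as in Lemma~\ref{rep}, and take $(\cB,\tau)$ as in Proposition~\ref{hodge}. Apply Lemma~\ref{kill} to the algebra $\cB\oplus\bigoplus_{t\in\C}\tN$, with the functional equal to $\tau$ on $\cB$ and to $t\lambda$ on the summand indexed by $t$. Call the result $\cC$, and put
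\[ \cG=C^3(T,\bG(\cB)),\qquad \cH=C(T,\bG(\cC^\infty)). \]
Since $\cB\to\cC^\infty$ is an isomorphism on $K$-theory, it induces a homomorphism $f:\cG\to\cH$ which is a homotopy equivalence.

For $j>0$ we map $\Omega^j\Gamma$ to $C(T,\Gamma)$ by a map $T\to S^j$ of degree one. For $j=0$ both groups are $\Gamma$. The copies of $\rho$ then give holomorphic homomorphisms
\[ \rho_t:\Omega^j\Gamma\lra\cH,\qquad t\in\C, \]
whose images commute for distinct $t$. Define
\begin{align*}
G'&=\{(g,\gamma,b)\in\Omega^j\Gamma\times C(I,\cH)\times\cG\ :\ \gamma(0)=\rho_1(g),\ \gamma(1)=f(b)\},\\
G''&=\{(\gamma,b)\in C(I,\cH)\times\cG\ :\ \gamma(0)=1,\ \gamma(1)=f(b)\}.
\end{align*}
These are complex Banach Lie groups, because evaluation at the endpoints $C(I,\cH)\to\cH\times\cH$ is a split submersion. Since $f$ is a homotopy equivalence, $G''$ is contractible and $G'\to\Omega^j\Gamma$ is a homotopy equivalence. Let $W$ be the vector group $(\ell^1)^p$, and set
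\[ G=G_{r,q}=G'\times G''\times C^3(T,W). \]
This group is a $K(\Z,r-1)$. The second factor will account for $J^{r,q}(X)$. The third is needed only for Theorem~C.

\subsection{The characteristic class}
Let $L=\bG(\cB)\times\bG(\cB)\times W$, with Lie algebra $\mathfrak l$. The three factors of $G$ give a homomorphism $G\to C^3(T,L)$. So a principal $G$-bundle $\pi:P\to M$ determines an $L$-bundle over $M\times T$. On $\mathfrak l$ we have the invariant polynomial
\[ \Phi(\xi_1,\xi_2,y)=\frac1{p!}\Bigl(\frac{\sqrt{-1}}{2\pi}\Bigr)^p\tau(\xi_1^p+\xi_2^p)+\sum_\nu y^1_\nu\cdots y^p_\nu . \]
By Bott periodicity, the $\bG(\cB)$-bundle over $S^{2p}$ with class $x\in K_0(\cB)$ is the product of $x$ and the Bott class. Its curvature $F$ therefore satisfies
\begin{equation}\label{period}
\int_{S^{2p}}\Phi(F)=\tau(x).
\end{equation}

As in \cite{MS}, a \emph{Higgs field} on $P$ is a smooth map $\Psi$ from $P$ to the $\mathfrak l$-valued $1$-forms of class $C^2$ on $T$, such that $\Psi(yg)=\operatorname{Ad}(g^{-1})\Psi(y)+g^{-1}d_Tg$. It is no additional datum if $j=0$. Let $\nabla=(\eta,\Psi)$ consist of a connection form and a Higgs field. Both exist by a partition of unity on $M$. The image of $\eta$ and $\Psi$ add up to an $\mathfrak l$-valued $1$-form on $P\times T$, which is the pull-back of a connection on the $L$-bundle. Let $F$ be its curvature, and let $CS$ be its Chern--Simons form, so that $d\,CS=\Phi(F)$. Put
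\[ \omega=\int_T\Phi(F)\in A^r(M),\qquad \theta=\int_T CS\in A^{r-1}(P). \]
Then $d\theta=\pi^\ast\omega$.

Recall that $\mathbb H^r(M,\Z(r)_D^\infty)$ is the group of differential characters \cite{CS,Br}. These are the homomorphisms from smooth $(r-1)$-cycles to $\C/\Z$ whose values on boundaries are given by integrating an $r$-form, called the curvature.

\begin{Le}\label{char}
Every $(r-1)$-cycle in $M$ can be written as $\pi_\ast\gamma+\del\beta$ with $\gamma$ a cycle in $P$. The formula
\[ \chi(P,\nabla)(\pi_\ast\gamma+\del\beta)=\int_\gamma\theta+\int_\beta\omega \pmod\Z \]
defines a differential character with curvature $\omega$ and integral class $c(P)$.
\end{Le}

\begin{proof}
By the Serre spectral sequence, the homology of the mapping cone of $\pi$ vanishes below degree $r$ and equals $H_{r-1}(G)=\Z$ in degree $r$. This gives the first assertion. The generator of the $r$th cohomology group of the cone maps to $c(P)$. The pair $(\omega,\theta)$ is a cocycle of the cone, and it suffices to show that it represents this generator.

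It represents some multiple of the generator, and the factor is a period of $\theta$ on a single fiber. On a fiber $\eta$ is the Maurer--Cartan form, and a change of $\Psi$ changes $\theta$ by an exact form. So the factor does not depend on $P$ or $\nabla$. For the generating bundle over $S^r$ it is $\int_{S^r\times T}\Phi(F)$. This equals $1$ by \eqref{period} and the choice of $\lambda$.
\end{proof}

Given $\nabla$ and $\nabla'$ on $P$, join them linearly over $M\times I$ and integrate the resulting form $\omega$ over $I$. This gives the \emph{relative Chern--Simons form} $\cs(\nabla,\nabla')\in A^{r-1}(M)$. By Stokes' theorem it is additive modulo exact forms, and
\begin{equation}\label{cs}
\chi(P,\nabla')-\chi(P,\nabla)=\cs(\nabla,\nabla'),
\end{equation}
where a form is regarded as a character by integration.

\begin{Le}\label{gauge}
Suppose that $\chi(P',\nabla')-\chi(P,\nabla)$ is the character of a form $\alpha$. Then there is a smooth isomorphism $u:P\to P'$ for which $\cs(\nabla,u^\ast\nabla')-\alpha$ is exact.
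\end{Le}

\begin{proof}
We have $c(P)=c(P')$, so there is an isomorphism $u$. By \eqref{cs}, the form $\cs(\nabla,u^\ast\nabla')-\alpha$ is closed and has integral periods. Composing $u$ with an automorphism $h$ of $P$ changes its cohomology class by $\pm\int_{S^1}c(P_h)$, where $P_h\to M\times S^1$ is the mapping torus. Every class $a\in H^{r-1}(M;\Z)$ arises in this way, because the bundle with class $c(P)\times1+a\times[S^1]$ is a mapping torus. So we can choose $h$ to make the class zero.
\end{proof}

Now let $X$ be a complex manifold. The Deligne complex is quasi-isomorphic to the shifted cone of $\Z\oplus F^qA^\bullet\to A^\bullet$. Hence $\HD$ is the group of differential characters with curvature in $F^q$, modulo the characters of forms in $F^qA^{r-1}(X)$.

Let $P$ be holomorphic, and choose $\eta$ of type $(1,0)$. Its curvature lies in $F^1$. The form $F$ is the image of this curvature plus terms containing a differential from $T$. In $\int_T\Phi(F)$ at most $j$ of the $p$ factors contain such a differential. Therefore $\omega\in F^{p-j}=F^q$. The same count on $X\times I$ shows that $\cs(\nabla,\nabla')\in F^q$ when both connections have type $(1,0)$. Thus the class
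\[ c_D(P)=[\chi(P,\nabla)]\in\HD \]
does not depend on $\nabla$. It lifts $c(P)$ and commutes with pull-backs.

\section{Proofs of the theorems}

\noindent{\bf Proof of the first assertion of Theorem B.}
We have just seen that the condition is necessary. Conversely, let $c\in F^qH^r(X;\Z)$. It suffices to construct a holomorphic $G'$-bundle with class $c$.

By Proposition~\ref{oka} there is a holomorphic $\Omega^j\Gamma$-bundle $P_1$ with class $c$. The corresponding $\Gamma$-bundle over $X\times T$ has class $c\times[T]$, where $[T]$ generates $H^j(T;\Z)$. Let $\zeta\in H^{\rm ev}(X\times T;\C)$ be the Chern character of the $GL(\cC)$-bundle induced from it by $\rho_1$. Since $H^\ast(K(\Z,2p);\C)$ is a polynomial ring on the fundamental class, $\zeta$ is a polynomial in $c\times[T]$ without constant term.

Regard $T$ as the real part of the abelian variety $T_\C=(\C/\Z[\sqrt{-1}])^j$, with coordinates $w_1,\dots,w_j$. Since $c$ is real and lies in $F^q$, its Hodge components $c^{a,b}$ have $a,b\geq q$. So $p-a$ and $p-b$ are nonnegative, and their sum is $j$. The class
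\[ \sum_{a+b=r}c^{a,b}\times[dw_1\cdots dw_{p-a}\,d\bar w_{p-a+1}\cdots d\bar w_j] \]
has type $(p,p)$ on $X\times T_\C$ and restricts to $c\times[T]$. Hence $\zeta$ is the restriction of a class in $\bigoplus_kH^{k,k}(X\times T_\C)$. By Proposition~\ref{hodge}, that class is the Chern character of a $\cB$-bundle on $X\times T_\C$.

Restrict this bundle to $X\times T$ and regard it as a $C^3(T,\cB)$-bundle on $X$. Its fiber has class zero in $K$-theory, because $\zeta$ vanishes on $x\times T$. After adding a trivial bundle, the fiber is therefore free. The frame bundle gives a holomorphic principal $\cG$-bundle $P_2$.

The images of $P_1$ and $P_2$ in $K_0(C(X\times T,\cC))$ both have Chern character $\zeta$, so they are equal. By Proposition~\ref{conc} there is a holomorphic $C(I,\cH)$-bundle $P_3$ with ends $\rho_{1\ast}P_1$ and $f_\ast P_2$. Consider
\[ P'=\{(y_1,y_3,y_2)\in P_1\times_XP_3\times_XP_2\ :\ y_3(0)=\rho_1(y_1),\ y_3(1)=f(y_2)\}. \]
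Its fibers are nonempty because $f$ is onto on $\pi_0$. It has local holomorphic sections because evaluation at the endpoints is a split submersion. So $P'$ is a holomorphic principal $G'$-bundle with class $c$. \qed

\medskip\noindent{\bf Proof of Theorem A for $r\geq2q$.}
By \eqref{ses} and the preceding proof, it remains to show that $c_D$ can be changed by the image of any class $a\in H^{r-1}(X;\C)$. Write $a=\sum t_ia_i$ with integral classes $a_i$ and distinct numbers $t_i\in\C$. By Proposition~\ref{oka}, each $a_i$ is the class of a holomorphic $\Omega^{j+1}\Gamma$-bundle. The commuting homomorphisms $\Omega\rho_{t_i}$ carry the product of these bundles to a holomorphic $\Omega\cH$-bundle $P_0$.

The group $\Omega\cH$ is the kernel of the projection $G''\to\cG$. So the $G''$-bundle $P''$ induced from $P_0$ has an equivariant map $b:P''\to\cG$. Since $G''$ is contractible, $P''\to X$ is a homotopy equivalence, the identity component of $\cG$ is a classifying space for $\Omega\cH$, and $b$ classifies $P_0$.

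Give $P''$ a connection of type $(1,0)$ induced from $P_0$, and the Higgs field $b^{-1}d_Tb$. The resulting $1$-form on $P''\times T$ is $b^{-1}db$. So the contribution of $P''$ to $\omega$ is zero. Its contribution to $\theta$ is $b^\ast\vartheta$, where $\vartheta=\int_TCS(g^{-1}dg)$ is a closed form on $\cG$.

Up to homotopy, $b$ is the composition of $(a_i):X\to\prod_iK(\Z,r-1)$ with a map to $\cG$. By the definition of $\rho_t$, this second map sends the $i$th generator of $\pi_{r-1}$ to
\[ \pm t_i\in\C=K_0(\cB)=\pi_{r-1}(\Omega^j\bG(\cB)), \]
with a universal sign. By \eqref{period} and transgression, $\vartheta$ has period $\pm t_i$ on this element. Hence $b^\ast[\vartheta]=\pm a$, again with a universal sign. By Lemma~\ref{char}, replacing the trivial $G''$-bundle by $P''$ in the second factor of a $G$-bundle changes $c_D$ by the image of $\pm a$. \qed

\medskip\noindent{\bf Proof of Theorem A for $r<2q$.}
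The group $\C/\Z$ is a direct sum of $\Q/\Z$ and copies of $\Q$. Put $G_{r,q}=\Gamma(\C/\Z,r-1)$. Define $c_D(P)$ to be the image of the topological class of $P$ under the first map in the exact sequence
\[ H^{r-1}(X;\C/\Z)\lra\HD\lra\mathbb H^r(X,\Omega^{\geq q}_X). \]
For projective $X$ the last group is $F^qH^r(X;\C)$. The image of the second map consists of real classes, so it lies in $F^q\cap\overline{F^q}$, which is zero because $r<2q$. Thus the first map is onto, and Proposition~\ref{oka} completes the proof. \qed

\medskip\noindent{\bf End of the proof of Theorem B.}
By \eqref{cs} and Lemma~\ref{gauge}, two holomorphic bundles are equivalent if and only if they have the same class $c_D$. Together with Theorem~A, this shows that the middle arrow is a bijection. The left arrow is its restriction to the bundles with $c(P)=0$. The right arrow is a bijection by the first assertion. \qed

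\medskip\noindent{\bf Proof of Theorem C.}
By \eqref{cs} and Lemma~\ref{gauge}, $\chi$ is well defined and injective on equivalence classes. Every integral class is the class of a bundle, and two characters with the same integral class differ by a form. So it suffices to realize every $(r-1)$-form on $M$, modulo exact forms, by changing $\nabla$ in the third factor of $G$.

Take the trivial bundle in that factor, and the pair $\nabla$ given by a $W$-valued $1$-form $(\alpha^i_\nu)$ on $M\times T$. Its Chern--Simons form relative to zero is
\[ \int_T\sum_\nu\alpha^1_\nu\,d\alpha^2_\nu\cdots d\alpha^p_\nu \]
modulo exact forms. By Whitney's embedding theorem, every $(2p-1)$-form on $M\times T$ is a finite sum of terms
\[ h\,dx_1\cdots dx_{2p-1}=(h\,dx_1)\,d(x_2\,dx_3)\cdots d(x_{2p-2}\,dx_{2p-1}). \]
Since integration over $T$ is onto, the theorem follows. \qed

\medskip
Finally we show that the equivalence relation in Theorem~B cannot be dispensed with. On an elliptic curve $X$ the group $\HD$ vanishes when $r\geq3$ and $r\geq2q$. So it is enough to prove the following.

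\begin{Prop}\label{nogo}
Let $G$ be a complex Banach Lie group with $\pi_k(G)\neq0$ for some $k\geq2$. Then there is a nontrivial holomorphic principal $G$-bundle over $\C/\Z[i]$.
\end{Prop}

\begin{proof}
Suppose that there is none. Let $\eta$ be a small element of the Lie algebra, and consider the flat bundle with monodromies $1$ and $\exp\eta$. A trivialization is a holomorphic map $h:\C\to G$ with $h(w+1)=h(w)$ and $h(w+i)=\exp(\eta)h(w)$. The function $h^{-1}h'$ is doubly periodic, hence constant. So $h(w)=\exp(w\xi)h(0)$, with $\exp\xi=1$ and $\exp(i\xi)=\exp\eta$.

The first equation places the spectrum of $\ad\xi$ in $2\pi i\Z$. Since $\eta$ is small, the second forces this spectrum to be $\{0\}$. Then $e^{\ad\xi}=1$ gives $\ad\xi=0$, whence $e^{\ad\eta}=1$ and $\ad\eta=0$. Thus the identity component of $G$ is abelian. It is then the quotient of a Banach space by a discrete subgroup, and $\pi_k(G)=0$ for all $k\geq2$.
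\end{proof}

\section*{Appendix A. Serre's theorem for Banach bundles}

We give a proof of the following statement for lack of a reference. It uses the theorem that a holomorphic Banach vector bundle on a Stein manifold has no higher cohomology \cite{Bu,Le}.

\begin{LeA}
Let $E$ be a holomorphic Banach vector bundle on a projective manifold $X$. For all large $k$, the evaluation map $H^0(X,E(k))\to E(k)_x$ is onto for every $x\in X$.
\end{LeA}

\begin{proof}
We first show that $H^i(X,E(k))=0$ for $i>0$ and $k$ large. Let $Y_a$ be the disc bundle of radius $a$ in $\cO(-1)$, and pull $E$ back to it. The domain $Y_1$ is strongly pseudoconvex. The bumping argument of \cite{AG} uses only vanishing on Stein sets and the Mayer--Vietoris sequence. It gives $a>1$ such that $H^i(Y_a,E)\to H^i(Y_1,E)$ is onto.

Choose finite Stein covers $\cU''\Subset\cU\Subset\cU'$ of $X$. Their preimages in the disc bundles are Stein covers. By Leray's theorem, the map of Fr\'echet spaces of \v Cech cochains
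\[ Z^i(Y_a|\cU')\oplus C^{i-1}(Y_1|\cU)\lra Z^i(Y_1|\cU),\qquad (c',b)\mapsto c'+\delta b, \]
is onto. Fix $1<a'<a$. By the open mapping theorem there is a constant $C$ such that every bounded cocycle $c$ on $Y_1|\cU$ can be written as $c'+\delta b$ with
\[ \sup_{Y_{a'}|\cU}|c'|+\sup_{Y_{1/2}|\cU''}|b|\leq C\sup_{Y_1|\cU}|c|. \]
Sections of $E(k)$ are sections on $\cO(-1)$ which are homogeneous of degree $k$ along the fibers. Taking Taylor components of degree $k$, we see that every bounded cocycle $c$ of $E(k)$ on $\cU$ is $c'+\delta b$ with
\[ \|c'\|_{\cU}\leq C(a')^{-k}\|c\|_{\cU},\qquad \|b\|_{\cU''}\leq C\,2^k\|c\|_{\cU}. \]
If $C(a')^{-k}<1$, we can iterate and sum, so $c$ is a coboundary on $\cU''$. Every class is represented on $\cU'$, hence by a bounded cocycle on $\cU$. This proves the vanishing.

Given $x$, choose $\dim X$ hyperplanes through $x$ which meet $X$ transversally in a finite set $S$. Their Koszul complex, tensored with $E(k)$, resolves $E(k)|_S$ by sums of the bundles $E(k-l)$, $0\leq l\leq\dim X$. By the vanishing, $H^0(X,E(k))$ maps onto $H^0(S,E(k))$ for all $k$ beyond a bound independent of $x$.
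\end{proof}

\end{document}
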